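\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\mathcal{C}^{\mathrm{top}}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On Hedden's conjecture for fibered patterns of winding number zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a pattern of winding number zero whose underlying knot is fibered. We show that unless a compression of the monodromy kills the axis, $P$ sends the multiples of the trefoil to a set of infinite rank in the topological concordance group. Under a condition on the Alexander polynomial we obtain a dichotomy: either this happens or $P$ induces a constant map. This proves the topological form of Hedden's conjecture for these patterns.
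\end{abstract}

\maketitle

\section{Introduction}

A pattern $P$ in a solid torus defines a map $K\mapsto P(K)$ on the smooth concordance group $\C$, and also on its locally flat counterpart $\Ct$. The pattern is recorded by the knot $P(U)$ together with the \emph{axis} $\eta$, a meridian of the solid torus. This paper concerns patterns of winding number zero. Many of them induce constant maps, and the basic problem is to decide which ones do and to describe how the others treat connected sum.

We study this problem when $P(U)$ is fibered, with fiber $F$. Then $\eta$ determines an element of $\pi_1(F)$, up to conjugation and the action of the monodromy. Call a normal subgroup of $\pi_1(F)$ \emph{compressing} if it is invariant under the monodromy and is normally generated by a finite, possibly empty, family of disjoint simple closed curves. These are the kernels of the compression bodies over which the monodromy extends.

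Let $T$ be the right-handed trefoil. Call $P$ \emph{expanding} if, for every sufficiently large integer $M$, the knots
\[P(MT),\quad P(M^2T),\quad P(M^3T),\ \dots\]
are linearly independent in $\Ct$, and hence in $\C$. An expanding pattern sends a cyclic subgroup to a set of infinite rank, so it induces a homomorphism of neither group.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern of winding number zero such that $P(U)$ is fibered.
\begin{enumerate}
\item If $\eta$ lies in no compressing subgroup, then $P$ is expanding.
\item If $\eta$ lies in a compressing subgroup with free quotient, then $P$ is constant on $\Ct$.
\end{enumerate}
\end{theorem}

The content is in (1); part (2) follows quickly from work of Cochran, Friedl and Teichner \cite{CFT}. The two parts leave a gap, since the quotient by a compressing subgroup can have closed surface groups as free factors. We close the gap under a condition on the Alexander polynomial $\Delta$ of $P(U)$, normalized to be a polynomial with nonzero constant term. Write $f^*(t)=f(t^{-1})$, and $\doteq$ for equality up to units.

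\begin{theorem}\label{thm:dichotomy}
Let $P$ be a pattern of winding number zero such that $P(U)$ is fibered. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Delta$ is irreducible.
\item[(b)] $P(U)$ is topologically slice, $\Delta\doteq ff^*$ with $f$ irreducible, and $\Delta$ is not a polynomial in $t^m$ for any $m>1$.
\end{enumerate}
Then $P$ is either expanding or constant on $\Ct$. In case \textup{(a)}, it is constant exactly when $\eta$ is null-homotopic in the complement of $P(U)$.
\end{theorem}

Hedden and Pinz\'on-Caicedo \cite{HPC} conjectured that a non-constant operator of winding number zero has image of infinite rank, even on some cyclic subgroup; see also \cite{DHMS}. Theorem~\ref{thm:dichotomy} proves the topological form of this for the patterns it covers. Our main motivation is the following conjecture, which was posed for $\C$ and has been studied in both categories \cite{Miller}.

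\begin{conjecture}[Hedden; see \cite{HPC,JKM}]\label{conj:hedden}
The only homomorphisms of the concordance group induced by patterns are the zero map, the identity and reversal.
\end{conjecture}

\begin{corollary}\label{cor:hedden}
Let $P$ be a pattern of winding number zero such that $P(U)$ is fibered. Suppose that $\Delta$ has at most two irreducible factors, counted with multiplicity, and is not a polynomial in $t^m$ for any $m>1$. If $P$ induces a homomorphism of $\C$ or of $\Ct$, then $P(K)$ is topologically slice for every knot $K$.

The same conclusion holds whenever $P(U)$ is fibered of genus at most three and $\Delta\not\doteq t^4-3t^2+1$.
\end{corollary}

There is no hypothesis here on the axis. Earlier topological obstructions in winding number zero, due to Miller \cite{Miller} and to Cha and Kim \cite{ChaKim}, start from an axis that is detected by the Alexander module, and pass from there to iterated satellites. In the smooth category, Gompf \cite{Gompf} treated the Whitehead pattern, and Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} found an obstruction in the linking numbers between lifts of $\eta$ to cyclic branched covers. Johanningsmeier, Kim and Miller \cite{JKM} used it to settle all even winding numbers not divisible by $8$, and their paper is our starting point. Knot Floer homology has since handled further families \cite{CZZ,Eldridge}. In winding number zero, obstructions alone cannot settle the conjecture: when they vanish, one must produce slice discs for all the knots $P(K)$.

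Our obstruction replaces the linking of lifts of $\eta$ in one cyclic cover by pairings in a sequence of iterated $p$-power covers. It applies whether or not $P(U)$ is fibered. The \emph{$p$-towers} in its statement are chains of subgroups of the group of $P(U)$, introduced in Definition~\ref{def:tower}. There are finitely many of each height.

\begin{theorem}\label{thm:obstruction}
Let $P$ be any pattern of winding number zero. Suppose that for some prime $p$ and some $k\geq2$, no $p$-tower of height $k$ contains $\eta$. Then $P$ is expanding.
\end{theorem}

To prove Theorem~\ref{thm:obstruction}, we take a slice disc for a sum of satellites and use a coefficient system that is abelian on a few chosen summands. We show that the axis then survives in all but proportionally few of the summands (Proposition~\ref{prop:count}), with a constant independent of the disc. An $L^2$-signature gives the contradiction. For fibered knots, if the obstruction vanishes for all $p$ and $k$, a limit of towers defines a planar cover of the fiber, and Maskit's theorem supplies simple closed curves (Proposition~\ref{prop:limit}).

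Several ingredients are borrowed. The $L^2$-signature method is due to Cochran, Orr and Teichner \cite{COT}. Cochran and Teichner \cite{CT} combined it with the Cheeger--Gromov bound and with the survival of some member of a family of curves on a fiber; see also \cite{CochranKim}. Iterated $p$-covers appear in work of Cha \cite{Cha10}. The route from Milnor duality to planar covers and compressions is that of Casson and Gordon \cite{CG} for fibered ribbon knots.

We do not prove Conjecture~\ref{conj:hedden} in full. Our slice discs are only locally flat, as they must be in view of the Whitehead pattern. We do not treat winding number $\pm1$. For non-fibered $P(U)$ we have only the obstruction, and for general fibered $P(U)$ we leave the gap in Theorem~\ref{thm:main} open.

\section{Definitions and examples}

Fix a prime $p$, and put $\F=\Z/p$ and $\Lambda=\F[t^{\pm1}]$. Homology has coefficients in $\F$ unless we say otherwise. For a group $H$ let $\Phi(H)=[H,H]H^p$, so that $H/\Phi(H)=H_1(H)$. We write $E_K$ for the exterior of a knot $K$ and $M_K$ for its zero surgery. An infinite cyclic cover of a compact manifold is \emph{tame} if its homology is finite dimensional. The cover need not be connected.

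\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item If a compact manifold $X$ has the integral homology of a circle, then its infinite cyclic cover $\wt X$ is tame, and $t-1$ is invertible on $H_i(\wt X)$ for $i>0$.
\item If $X'\to X$ is a regular cover whose group is a finite $p$-group $Q$, then $\dim H_i(X')\leq |Q|\dim H_i(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the Wang sequence shows that $t-1$ is onto on the finitely generated $\Lambda$-module $H_i(\wt X)$ for $i>0$. This module is therefore torsion, and so finite dimensional. For (2), filter $\F[Q]$ by the powers of its nilpotent augmentation ideal. The successive quotients are trivial modules of total dimension $|Q|$.
\end{proof}

We use Milnor's duality pairing \cite{Milnor} in the following form. Let $\Lambda_\pm=\F((t^{\pm1}))$, and let $\Lambda_\infty$ be the module of doubly infinite series. There is an exact sequence
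\[0\to\Lambda\to\Lambda_+\oplus\Lambda_-\to\Lambda_\infty\to0.\]
For a tame cover $\wt X\to X$ we have $H_*(X;\Lambda_\pm)=0$, while $H_*(X;\Lambda_\infty)$ is the locally finite homology of $\wt X$. The connecting map is thus a natural isomorphism
\[\delta\colon H^{\lf}_{i+1}(\wt X)\to H_i(\wt X).\]
Geometrically, $\delta$ cuts a locally finite cycle at a level of the height function $\wt X\to\R$ and takes the boundary of one half. In particular it can be computed on each component of $\wt X$ separately, without reference to the covering transformation.

\begin{definition}
Let $\wt Y$ be a tame cover of a compact oriented $3$-manifold. For $x,y\in H_1(\wt Y)$, let $x\cdot y\in\F$ be the intersection number of $\delta^{-1}x$ with $y$. A subspace is \emph{isotropic} if this pairing vanishes on it.
\end{definition}

\begin{lemma}\label{lem:pairing}
In each statement, assume that all the manifolds are compact and oriented and that all the covers are tame.
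\begin{enumerate}
\item If $Y'\subset Y$ has codimension zero, then $H_1(\wt Y')\to H_1(\wt Y)$ preserves the pairing. Classes from different components of $\wt Y'$ pair to zero.
\item If $\wt Y=\partial\wt W$, then the kernel of $H_1(\wt Y)\to H_1(\wt W)$ is isotropic.
\item If a degree one map $(Y',\partial Y')\to(Y,\partial Y)$ induces an isomorphism $H_1(\wt Y')\to H_1(\wt Y)$, then that isomorphism preserves the pairing.
\item If $\wt Y=S\times\R$ comes from a fibration, then the pairing is the intersection form of $S$, up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the naturality of $\delta$. For (2), let $x$ be in the kernel. Then $\delta^{-1}x$ dies in $H_2^{\lf}(\wt W)$, so it comes from $H_3^{\lf}(\wt W,\wt Y)\cong H^1(\wt W)$. Its Poincar\'e dual therefore extends over $\wt W$ and vanishes on the kernel. In (3) the map is also an isomorphism on $H_2^{\lf}$. Since it has degree one, its inverse is Poincar\'e dual to pullback in cohomology, which gives the claim. In (4) we have $\delta^{-1}x=\pm\, x\times\R$.
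\end{proof}

Now fix a pattern $P$ of winding number zero. Put $R=P(U)$ and $E=E_R$. Let $\pi$ be the commutator subgroup of $\pi_1(E)$, so that $\eta\in\pi$, and let $t$ act on $\pi$ through conjugation by a meridian $\mu$. Set $b=\dim H_1(\pi)$.

Suppose $N\subset\pi$ is normal in $\pi_1(E)$ and has $p$-power index in $\pi$. The cover of $E$ with group $N$ is an infinite cyclic cover of the compact manifold with group $N\rtimes\langle\mu\rangle$, and it is tame by Lemma~\ref{lem:finite}. Hence $H_1(N)$ is finite and carries a pairing. By induction, each iterate $\Phi^i(\pi)$ has finite index in $\pi$.

\begin{definition}\label{def:tower}
A \emph{$p$-tower of height $k\geq2$} is a chain $\pi=N_0\supset N_1\supset\dots\supset N_k$ of normal subgroups of $\pi_1(E)$ with the following properties.
\begin{enumerate}
\item[(T1)] For $0\leq i<k$, we have $\Phi(N_i)\subset N_{i+1}$, and the image of $N_{i+1}$ in $H_1(N_i)$ is isotropic.
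\item[(T2)] There is a $t$-invariant isotropic subspace $I\subset H_1(\pi)$, containing the image of $N_1$, such that $\langle\alpha\cup\beta,z\rangle=0$ for all linear maps $\alpha,\beta\colon H_1(\pi)/I\to\F$ and all $z\in H_2(\pi/N_2)$ fixed by $t$.
\end{enumerate}
The tower \emph{contains} $\eta$ if $\eta\in N_k$.
\end{definition}

In (T2) we regard $\alpha$ and $\beta$ as classes in $H^1(\pi/N_2)$. Since $N_i\supset\Phi^i(\pi)$, there are finitely many $p$-towers of a given height.

\begin{example}
Suppose the Blanchfield pairing of $\eta$ with itself is nonzero, as in \cite{ChaKim}. This happens whenever two lifts of $\eta$ to a prime power branched cover have a linking number that is not an integer. Choose a $2$-chain $c$ in $\wt E$ with boundary $\Delta\eta$. The Blanchfield value is $e/\Delta$, where $e\in\Z[t^{\pm1}]$ records the intersections of $c$ with the translates of $\eta$. Modulo $p$, the cycle $\delta^{-1}\eta$ is, up to sign, the difference of the two Laurent expansions of $\Delta^{-1}c$. So the numbers $\eta\cdot t^j\eta$ all vanish only if $\Delta$ divides $e$ modulo $p$. This fails for large $p$, and then (T1) with $i=0$ already rules out a tower containing $\eta$.
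\end{example}

\begin{example}
Let $R$ be the trefoil or the figure-eight knot, and choose any nontrivial element of the free group $\pi$. After crossing changes it is represented by a curve $\eta$ that is unknotted in $S^3$. By Theorem~\ref{thm:dichotomy}(a) the resulting pattern is expanding, however deep $\eta$ lies in the derived series. Consequently $K\mapsto P(K)\#-R$ is not a homomorphism either, although it takes the unknot to a slice knot.
\end{example}

\section{Proof of the main theorems}

We first prove Theorem~\ref{thm:obstruction}, then interpret towers geometrically for fibered knots, and finally use (T2) to exclude closed surfaces. We need three results from the literature.

For a closed oriented $3$-manifold $Y$ and a homomorphism $\psi\colon\pi_1(Y)\to\Gamma$, let $\rho(Y,\psi)$ be the von Neumann $\rho$-invariant. If $Y$ bounds a compact topological $4$-manifold $W$ over $\Gamma$, it is the difference between the $L^2$-signature and the ordinary signature of $W$. Let $\sigma_K$ denote the Levine--Tristram signature function.

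\begin{theorem}\label{thm:rho}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Lemma 2.3]{CHL}, \cite[Lemma 8.7]{ChaOrr})} Let $J$ be obtained from $J_0$ by satellite operations with companions $K_u$, along an unlink of curves $\eta_u$ that have linking number zero with $J_0$. Let $\psi$ be the composite of the standard surjection $\pi_1(M_J)\to\pi_1(M_{J_0})$ with a homomorphism $\psi_0$. If each $\psi_0(\eta_u)$ has finite order $q_u$, then
\[\rho(M_J,\psi)=\rho(M_{J_0},\psi_0)+\sum_u\frac1{q_u}\sum_{r=0}^{q_u-1}\sigma_{K_u}(e^{2\pi i r/q_u}).\]
\item \textup{(\cite[Theorem 1.9]{Cha16})} There is a universal constant $c_0$ such that, for every knot $J_0$ and every $\psi_0$, the number $|\rho(M_{J_0},\psi_0)|$ is at most $c_0$ times the crossing number of $J_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Maskit \cite{Maskit}]\label{thm:maskit}
Let $S$ be an orientable surface of finite type, and let $N$ be a normal subgroup of $\pi_1(S)$ whose covering surface is planar. Then $N$ is normally generated by positive powers of finitely many disjoint simple closed curves.
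\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CFT}}, for a single curve]\label{thm:cft}
If the axis of a pattern $P$ is null-homotopic in the complement of a slice disc for $P(U)$, then $P(K)$ is topologically slice for every knot $K$.
\end{theorem}

\subsection{The case of an arbitrary pattern}

Suppose that
\[J=\varepsilon_1P(K_1)\#\cdots\#\varepsilon_nP(K_n),\qquad\varepsilon_u=\pm1,\]
is topologically slice. Let $W$ be the exterior of a slice disc, and put $G=\pi_1(W)$. The boundary $\partial W=M_J$ contains disjoint copies $E_u$ of the exteriors of the knots $P(K_u)$. Let $\pi_u$ be the commutator subgroup of $\pi_1(E_u)$.

Choose any subset $Z\subset\{1,\dots,n\}$, and let $D$ be the normal closure in $G$ of the images of the $\pi_u$ with $u\in Z$. Define
\[G_0=[G,G],\qquad G_{i+1}=\Phi(G_i)D,\qquad Q_i=G_0/G_i.\]
The $G_i$ form a decreasing sequence of normal subgroups of $G$. Let $\wt W_i$ be the cover of $W$ with group $G_i$. By Lemma~\ref{lem:finite} and induction, $Q_i$ is a finite $p$-group and $\wt W_i$ is a tame cover of a $|Q_i|$-fold cover of $W$. Its boundary is also tame, since the infinite cyclic cover of $M_J$ is.

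Collapsing $E_{K_u}$ to a solid torus gives a degree one map $E_u\to E$. On fundamental groups its kernel is normally generated by the commutator subgroup of $\pi_1(E_{K_u})$.

\begin{lemma}\label{lem:pinch}
The map $\pi_u\to Q_i$ factors through a map $\pi\to Q_i$, whose kernel $N_i^u$ is normal in $\pi_1(E)$. The preimage of $E_u$ in $\partial\wt W_i$ has $|Q_i|/[\pi:N_i^u]$ components. The first homology of each is isomorphic to $H_1(N_i^u)$, with the same pairing up to sign.
\end{lemma}

\begin{proof}
Since the winding number is zero, $\pi_1(E_{K_u})$ maps into $\pi_u$. Its image in $Q_i$ is a finite $p$-group with cyclic abelianization, and hence is cyclic. So $\pi_1(E_u)\to G/G_i$ factors through $\pi_1(E)$. This proves the first statement. The number of components is the index of the image of this map, which proves the second.

Each component maps to the cover of $E$ with group $N_i^u$. This map collapses copies of a $p^a$-fold cyclic cover of $E_{K_u}$ to solid tori, and is a homeomorphism elsewhere. As $t^{p^a}-1=(t-1)^{p^a}$ in $\Lambda$, Lemma~\ref{lem:finite}(1) shows that each collapse is an isomorphism on homology. Now apply the Mayer--Vietoris sequence and Lemma~\ref{lem:pairing}(3).
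\end{proof}

The next result is the main step.

\begin{proposition}\label{prop:count}
For each $k\geq2$ there is an integer $A\geq1$, depending only on $P$, $p$ and $k$, such that $N_0^u\supset\dots\supset N_k^u$ is a $p$-tower for all but at most $A|Z|$ values of $u$.
\end{proposition}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[($*$)] If a bilinear form has an isotropic subspace of codimension $d$, then its rank is at most $2d$. It is therefore nonzero on at most $2d$ members of any family of mutually orthogonal subspaces.
\end{itemize}
By construction $\Phi(N_i^u)\subset N_{i+1}^u\subset N_i^u$ for all $i$ and $u$.

\medskip
\noindent\textbf{Claim 1.} \emph{The image of $N_{i+1}^u$ in $H_1(N_i^u)$ is isotropic for all but at most $2b\,[\pi:\Phi^i(\pi)]\,|Z|$ values of $u$.}

Consider the maps
\[H_1(\partial\wt W_i)\to H_1(\wt W_i)=G_i/\Phi(G_i)\to G_i/G_{i+1}.\]
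Let $L_i$ be the kernel of the first map and $B_i$ the kernel of the composite. By Lemma~\ref{lem:pairing}(2), $L_i$ is isotropic. The kernel of the second map is the image of $D$. It is spanned by the first homology of the preimages of the $E_u$ with $u\in Z$. For such $u$ we have $N_i^u=\pi$, so by Lemma~\ref{lem:pinch} the preimage of $E_u$ has first homology of dimension $b|Q_i|$. Thus
\begin{equation}\label{eq:codim}
\dim B_i/L_i\leq b\,|Q_i|\,|Z|.
\end{equation}

Now let $u$ be any index for which the image of $N_{i+1}^u$ is not isotropic. Each component of the preimage of $E_u$ then carries a subspace of $B_i$ on which the pairing is nonzero. There are at least $|Q_i|/[\pi:\Phi^i(\pi)]$ such components. As $u$ and the component vary, these subspaces are mutually orthogonal by Lemma~\ref{lem:pairing}(1). Apply ($*$) and \eqref{eq:codim}, and cancel $|Q_i|$. This proves Claim 1.

\medskip
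\noindent\textbf{Claim 2.} \emph{The images in $H_2(Q_1)$ of the $t$-fixed classes in all the groups $H_2(\pi/N_2^u)$ span a space of dimension at most $b|Z|$.}

Put $\overline G=G_0/D$. The five-term sequence \cite{Stallings} contains the $t$-equivariant exact sequence
\[H_2(G_0)\to H_2(\overline G)\to D/[G_0,D]D^p.\]
The first term is a quotient of $H_2(\wt W_0)$, so it is finite dimensional and $t-1$ is invertible on it. Each $\pi_u$ is normalized by a meridian, so $D$ is already the normal closure in $G_0$ of the images of the $\pi_u$ with $u\in Z$. The last term is therefore a quotient of $\bigoplus_{u\in Z}H_1(\pi_u)$. It follows that the generalized $1$-eigenspace of $t$ on $H_2(\overline G)$ has dimension at most $b|Z|$.

Put $H=G_1/D$, so that $Q_1=\overline G/H$ and $Q_2=\overline G/\Phi(H)$. We have $\Phi(H)\subset[\overline G,H]H^p$. By the five-term sequence again, the images of $H_2(\overline G)$ and of $H_2(Q_2)$ in $H_2(Q_1)$ both equal the kernel of
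\[H_2(Q_1)\to H/[\overline G,H]H^p.\]
Since $\pi/N_2^u\subset Q_2$, the classes in question map into the generalized $1$-eigenspace of this common image. This proves Claim 2.

\medskip
It remains to verify (T2). The group $Q_1$ is an $\F$-vector space, and $V_u=\pi/N_1^u$ is a $t$-invariant subspace of dimension at most $b$. Among the classes in Claim 2, choose at most $b|Z|$ whose images span. Let $V\subset Q_1$ be the sum of the corresponding subspaces $V_u$. Then $V$ is $t$-invariant and $\dim V\leq b^2|Z|$. If two linear forms on $Q_1$ vanish on $V$, their cup product vanishes on the chosen classes, and hence on every class in Claim 2.

For each $u$, let $I^u\subset H_1(\pi)$ be the preimage of $V$ under $H_1(\pi)\to V_u\subset Q_1$. Linear forms on $H_1(\pi)/I^u$ extend to $Q_1/V$. So $I^u$ meets all the requirements of (T2), except that it might not be isotropic. But the $I^u$ give mutually orthogonal subspaces of the preimage of $V$ in $H_1(\partial\wt W_0)$. By \eqref{eq:codim}, this preimage contains $L_0$ with codimension at most $(b+b^2)|Z|$. By ($*$), at most $2(b+b^2)|Z|$ of the $I^u$ fail to be isotropic. We may therefore take
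\[A=1+2(b+b^2)+2b\sum_{i=0}^{k-1}[\pi:\Phi^i(\pi)].\qedhere\]
\end{proof}

\begin{lemma}\label{lem:signature}
Suppose that $K_u=m_uT$ with $m_u>0$. There is a constant $C\geq1$, depending only on $P$, such that for each $k$
\[\Bigl|\sum_{u=1}^n\varepsilon_um_us_u\Bigr|\leq Cn\]
for some numbers $s_u$ with $s_u=0$ if $\eta\in N_k^u$, and $1\leq s_u\leq2$ otherwise.
\end{lemma}

\begin{proof}
Let $\Gamma=G/G_k$, and let $\psi\colon\pi_1(M_J)\to\Gamma$ be induced by inclusion. Since $\wt W_k$ is tame, its homology has rank zero over $\Lambda$. Ranks of homology can only increase on reduction modulo $p$, so $H_*(\wt W_k;\Q)$ has rank zero over $\Q[t^{\pm1}]$. A meridian generates a subgroup of finite index in $\Gamma$, so the $L^2$-Betti numbers of $W$ over $\Gamma$ vanish. As $H_2(W;\Z)=0$ too, we get $\rho(M_J,\psi)=0$.

Put $J_0=\varepsilon_1R\#\cdots\#\varepsilon_nR$. By Lemma~\ref{lem:pinch}, $\psi$ factors through $\pi_1(M_{J_0})$. The image of the $u$th axis has $p$-power order $q_u$, and $q_u=1$ exactly when $\eta\in N_k^u$. Let $s_u$ be the average of $-\sigma_T$ over the $q_u$th roots of unity. The crossing number of $J_0$ is at most $n$ times that of $R$, so Theorem~\ref{thm:rho} gives the inequality.

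Finally, for $0\leq r<q$ with $q$ a power of $p$, the number $-\sigma_T(e^{2\pi ir/q})$ is $2$ if $1/6<r/q<5/6$, and is $0$ otherwise. If $q>1$, at least half of the values of $r$ lie in this range. One checks this directly for $q\leq5$, and for $q\geq7$ it follows from $2q/3-1\geq q/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $A$ and $C$ be as above. Put $\theta=2A+1$, and let $M>9C\theta$. Suppose that there is a nontrivial relation
\[\sum_{i\geq1}a_iP(M^iT)=0\quad\text{in }\Ct.\]
Write its left side as a connected sum $J$ of $n=\sum|a_i|$ knots. Choose $j$ to maximize $|a_j|\theta^j$, and let $Z$ index the summands with $i>j$. Then $|a_i|\leq\theta^{j-i}|a_j|$ for all $i$, and hence
\[|Z|\leq\frac{|a_j|}{2A},\qquad n\leq\theta^j|a_j|.\]

No $p$-tower of height $k$ contains $\eta$. So by Proposition~\ref{prop:count}, at most $A|Z|\leq|a_j|/2$ indices $u$ have $\eta\in N_k^u$. Consider the sum in Lemma~\ref{lem:signature}. The summands with $i>j$ contribute zero. Those with $i=j$ have a common sign, and together contribute at least $M^j|a_j|/2$ in absolute value. Those with $i<j$ contribute at most
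\[2\sum_{i<j}M^i\theta^{j-i}|a_j|\leq\tfrac14M^j|a_j|.\]
Since $Cn\leq C\theta^j|a_j|\leq\frac19M^j|a_j|$, the lemma gives $\frac12-\frac14\leq\frac19$, which is false.
\end{proof}

\subsection{The case of a fibered knot}

From now on $R$ is fibered with fiber $F$ of genus $g$, so $\pi=\pi_1(F)$. A subgroup of $\pi$ is normal in $\pi_1(E)$ exactly when it is normal in $\pi$ and invariant under the monodromy. Write $F_N$ for the cover of $F$ with group $N$.

\begin{proposition}\label{prop:limit}
Let $\mathcal P$ be an infinite set of primes. Suppose that for every $p\in\mathcal P$ and every $k\geq2$, some $p$-tower of height $k$ contains $\eta$. Then $\eta$ lies in a compressing subgroup $N$. Moreover, for some $p\in\mathcal P$ there is a $p$-tower with $N\subset N_2$.
\end{proposition}

\begin{proof}
There are finitely many $p$-towers of each height. By K\"onig's lemma, for each $p\in\mathcal P$ there is an infinite chain $N_0\supset N_1\supset\cdots$ whose initial segments of height at least two are $p$-towers containing $\eta$. Let $N(p)$ be its intersection. As $\pi$ is countable, we can pass to an infinite subset of $\mathcal P$ along which the indicator functions of the $N(p)$ converge pointwise. The limit is the indicator function of a subgroup $N$ that is normal in $\pi_1(E)$ and contains $\eta$.

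The group $\pi/N$ is torsion-free. Indeed, if $\gamma^a\in N$ with $a>0$, then $\gamma^a\in N(p)$ for all large $p$. Since $\pi/N(p)$ is residually a finite $p$-group, $\gamma\in N(p)$ once also $p>a$. Hence $\gamma\in N$.

Next we show that $F_N$ is planar. Let $\gamma,\gamma'\in N$, and represent them by transverse closed curves joined to the base point by paths. A crossing $x$ of the two curves has a sign $\epsilon_x$. It also determines an element $g_x\in\pi$, obtained by going out to $x$ along $\gamma$ and returning along $\gamma'$. For any normal subgroup $N'$ containing $\gamma$ and $\gamma'$, the intersection number of their based lifts to $F_{N'}$ is
\[\iota(N')=\sum_{x\,:\,g_x\in N'}\epsilon_x.\]
This depends only on which of the finitely many $g_x$ lie in $N'$. So for every large $p$ there is an $i$ such that the terms of the chain for $p$ satisfy $\gamma,\gamma'\in N_{i+1}$ and
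\[\iota(N)=\iota(N(p))=\iota(N_i).\]
By (T1) and Lemma~\ref{lem:pairing}(4), $p$ divides $\iota(N_i)$. Thus $\iota(N)$ is divisible by infinitely many primes and is zero. The integral intersection form of $F_N$ therefore vanishes, and $F_N$ is planar.

By Theorem~\ref{thm:maskit}, $N$ is normally generated by powers of finitely many disjoint simple closed curves. Since $\pi/N$ is torsion-free, the curves themselves lie in $N$. So $N$ is compressing. These finitely many curves lie in $N(p)$ for large $p$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:limit}.

For (2) we follow the construction in \cite{CG}. Let $N$ be a compressing subgroup containing $\eta$, with $\pi/N$ free. Attach $2$-handles to one side of $F\times[0,1]$ along the given curves, and cap off any spheres. The result is a compression body $X$ with outer boundary $F$ and with $\pi_1(X)=\pi/N$. Since this group is free, the inner boundary $F_0$ has no closed components. It is thus connected, with one boundary circle. A compression body is determined by its outer boundary and its kernel, by the usual application of Dehn's lemma (compare \cite{Bonahon,CG}). So the monodromy extends over $X$.

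The double of $X$ along $F_0$ is a handlebody $X'$, since it is obtained from $F_0\times[0,1]$ by adding $1$-handles. The closed monodromy of $R\#-R$ extends over $X'$. Let $W$ be the mapping torus of this extension, so that $\partial W=M_{R\#-R}$.

The map $\pi_1(\partial X')\to\pi_1(X')$ is onto. Hence $\pi_1(W)$ is normally generated by a meridian. Also $t-1$ is invertible on $H_1(X';\Z)$, so $W$ is a homology circle. Adding a $2$-handle along the meridian gives a contractible manifold with boundary $S^3$, which is homeomorphic to $B^4$ \cite{Freedman}. The cocore is a slice disc for $R\#-R$ with exterior $W$, and $\eta$ is null-homotopic in $W$. By Theorem~\ref{thm:cft}, $P(K)\#-R$ is topologically slice for every $K$.
\end{proof}

\subsection{The case of at most two irreducible factors}

\begin{lemma}\label{lem:primes}
Let $f\in\Z[t]$ be monic and irreducible, with $f(0)=\pm1$ and $f\doteq f^*$. For infinitely many primes $p$, the reduction of $f$ modulo $p$ is not of the form $ee^*$ up to units of $\Lambda$.
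\end{lemma}

\begin{proof}
Let $a$ be a root of $f$. Then $a^{-1}$ is also a root, so some element of the Galois group sends $a$ to $a^{-1}$. By Chebotarev's theorem, there are infinitely many $p$ such that $f$ is squarefree modulo $p$ and has a root $\bar a\in\overline\F$ with $\bar a^p=\bar a^{-1}$. The minimal polynomial of $\bar a$ is then a symmetric irreducible factor of multiplicity one. Every symmetric irreducible factor of $ee^*$ has even multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
In case (a), set $f=\Delta$. If $f\doteq f^*$, let $\mathcal P$ be the set of primes in Lemma~\ref{lem:primes}. Otherwise let $\mathcal P$ be the set of all primes. Assume that $P$ is not expanding. Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:limit} give a compressing subgroup $N$ containing $\eta$, a prime $p\in\mathcal P$, and a $p$-tower with $N\subset N_2$. Fix disjoint simple closed curves that normally generate $N$.

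The curves span a subspace of $H_1(F;\Q)$ of dimension at most $g$. It is invariant under $t$, whose characteristic polynomial on $H_1(F;\Q)$ is $\Delta$. If this subspace is nonzero, we must be in case (b) and its dimension must be $g$. The curves then cut $F$ into planar pieces, so $\pi/N$ is free and $P$ is constant by Theorem~\ref{thm:main}(2).

We may therefore assume that all the curves separate. Compressing along them and discarding spheres leaves a surface $F_0$ with one boundary circle, and closed surfaces $\Sigma_1,\dots,\Sigma_r$ of positive genus. We have
\[\pi/N=\pi_1(F_0)*\pi_1(\Sigma_1)*\dots*\pi_1(\Sigma_r),\]
and $H_1(F;\Z)$ is the orthogonal sum of the homology groups of these surfaces. If $r=0$, every curve bounds a disc. Then $N$ is trivial, $\eta$ is null-homotopic, and $P$ is constant by Theorem~\ref{thm:main}(2).

Suppose $r>0$. By the uniqueness of free product decompositions, $t$ permutes the conjugacy classes of the subgroups $\pi_1(\Sigma_l)$. It preserves the intersection form, so it also permutes the fundamental classes $[\Sigma_l]\in H_2(\pi/N;\Z)$ without changing signs. Let $\Sigma$ be the union of one orbit, consisting of $m$ surfaces. Then $[\Sigma]$ is fixed by $t$. The characteristic polynomial $d$ of $t$ on $H_1(\Sigma;\Z)$ is a nonconstant symmetric factor of $\Delta$, and it is a polynomial in $t^m$.

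\medskip
\noindent\textbf{Claim.} $d\not\doteq f$.

Suppose otherwise, so that $f$ is symmetric. Let $I$ be as in (T2), and put $I'=I\cap H_1(\Sigma)$. This subspace is isotropic and $t$-invariant. Every linear form on $H_1(\Sigma)/I'$ extends to $H_1(\pi)/I$. Applying (T2) to the image of $[\Sigma]$ in $H_2(\pi/N_2)$, we see that the cup product form vanishes on the annihilator of $I'$ in $H^1(\Sigma)$. So both $I'$ and its annihilator have dimension at most $\frac12\dim H_1(\Sigma)$, and $I'$ is an invariant Lagrangian. If $e$ is the characteristic polynomial of $t$ on $I'$, then $f\doteq ee^*$ modulo $p$. This contradicts the choice of $\mathcal P$ and proves the claim.

\medskip
Since $d$ is symmetric, also $d\not\doteq f^*$. So we are in case (b) and $d\doteq\Delta$. The hypothesis on $\Delta$ forces $m=1$, and $\Sigma$ is connected of genus $g$. Each curve therefore bounds a disc or is parallel to $\partial F$, and $\eta$ lies in the normal closure of the longitude of $R$. In case (b) the knot $R$ has a slice disc, and the longitude is null-homotopic in its complement. By Theorem~\ref{thm:cft}, $P$ is constant.

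In case (a) the only possibility that remained was $N=1$. Conversely, a null-homotopic axis gives a constant map by Theorem~\ref{thm:main}(2). This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hedden}]
If $P$ induces a homomorphism of either group, then $P$ is not expanding and $R$ is topologically slice. The Fox--Milnor condition gives $\Delta\doteq ff^*$. Under the first set of hypotheses $f$ is irreducible, and Theorem~\ref{thm:dichotomy}(b) shows that every $P(K)$ is topologically concordant to $R$.

Now let $g\leq3$. If $g=0$, then $\pi$ is trivial and Theorem~\ref{thm:main}(2) applies. Otherwise $f$ has degree between one and three, and its extreme coefficients are $\pm1$. Since $\Delta(\pm1)$ is odd, $f$ has no rational root and is irreducible. Suppose that $\Delta(t)=h(t^m)$ with $m>1$. Then $h$ is monic and symmetric with $h(1)=\pm1$, so it has even degree. Hence $h$ is $t^2-t+1$ or $t^2-3t+1$, and $m$ is $2$ or $3$. If $m=3$, then $|\Delta(-1)|$ is $3$ or $5$, which is not a square. The polynomial $t^4-t^2+1$ is irreducible. This leaves only $\Delta\doteq t^4-3t^2+1$, which was excluded, so Theorem~\ref{thm:dichotomy}(b) applies again.
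\end{proof}

\end{document}
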